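\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Br}{Br}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
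\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Hilbert Symbol Formula for the Cassels-Tate Pairing on an Arbitrary Abelian Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we express the Cassels-Tate pairing on $\Sh(A)\times\Sel^n(A^\vee)$ in terms of $n$th power Hilbert symbols, for every abelian variety $A$ over a number field and every $n\ge2$. Nothing is assumed about the Galois action on the torsion points. The formula consists of the $2\dim A$ symbols suggested by Yan's formula for genus two Jacobians with rational two torsion, and one further symbol attached to an auxiliary point of bounded degree. We also show that, if no bound is imposed on this degree, the further symbol can be made to compute the pairing on its own. Finally, a genus two example over $\Q$ shows that it cannot be left out.
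\end{abstract}

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a number field $K$, with dual $A^\vee$. The Cassels-Tate pairing \cite{Cas62}, \cite{Tate} is a bilinear map
$$\Sh(A)\times\Sh(A^\vee)\rightarrow\Q/\Z .$$
An element of $\Sel^n(A^\vee)$ lifts to $\Sel^{n^2}(A^\vee)$ exactly when it is orthogonal to $\Sh(A)[n]$. A formula for the pairing therefore upgrades the rank bound of an $n$-descent to that of an $n^2$-descent.

For elliptic curves and $n=2$, Cassels \cite{Cas98} found such a formula. It is a product of Hilbert symbols, whose first arguments are values of functions on a torsor and whose second arguments are the coordinates of a Selmer element; see also \cite{SD}, \cite{FSS}, \cite{SS}. Fisher, Schaefer and Stoll \cite{FSS} point out obstacles to extending it to $n>2$. Fisher and Newton \cite{FN} treat elliptic curves and odd primes $n$, using a more complicated local pairing. Yan \cite[Theorem 3.3]{Yan} extended the formula of Cassels to the Jacobian $J$ of a genus two curve, for $n=2$ and under the assumption $J[2]\subset J(K)$. Fisher and Yan \cite{FY} allow any Galois action in genus two and use only one symbol, but they need a rational point on a twisted Kummer surface, and such a point may not exist. Shukla \cite{Shu} computes the pairing for $n=2$ on Jacobians of hyperelliptic curves of odd degree. Creutz and Viray \cite{CV} compute the pairing of $\Sh(J)[2]$ with the class of $\mathrm{Pic}^1$ for locally soluble hyperelliptic curves.

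We remove all the hypotheses from Yan's theorem: the abelian variety, the integer $n$ and the Galois action are arbitrary. Let $F=K(A^\vee[n],\mu_n)$ and let $T_1,\dots,T_{2g}$ be a basis of $A^\vee[n]$. We construct a number field $L$, of degree over $K$ bounded in terms of $n$ and $g$ alone, and a point $y\in A^\vee(L)$, such that
$$\langle\epsilon,\eta\rangle_{CT}=\sum_v\Big(\sum_{i=1}^{2g}(f_i(P_v),a_i)_{F,v}+(f(P_v),\alpha)_{L,v}\Big)$$
for all $\epsilon\in\Sh(A)$ and $\eta\in\Sel^n(A^\vee)$. Here $P_v$ is a local point on the torsor of $\epsilon$. The functions on this torsor satisfy $\dv f_i=nD_{T_i}$ and $\dv f=nD_y-D_{ny}$, where $D_z$ is a divisor of class $z$. The elements $a_i\in F^*$ and $\alpha\in L^*$ depend only on $\eta$, and are found by linear algebra in groups of $\Sigma$-units for an explicit finite set $\Sigma$. The last symbol is the new feature. The algebra behind it may be ramified along $D_{ny}$, and its residues cancel after corestriction, as happens for the algebras of \cite{CV}. The main work is to show that one such symbol accounts for the whole Selmer group.

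Section 2 fixes notation and collects what we need from global duality. In Section 3, we state the formula (Theorem \ref{thm:main}) and prove it, apart from the construction of the auxiliary point, which is carried out in Section 4. In Section 5, we show that another choice of $L$ and $y$ makes the first $2g$ symbols unnecessary. Section 6 shows that only the places in $\Sigma$ need to be considered. In Section 7, we give a genus two Jacobian over $\Q$ for which no formula using only functions with divisor $2D$, as in \cite{Cas98} and \cite{Yan}, can compute the pairing.

The field $L$ is large in general, and we do not claim that our method is faster than that of \cite{FY} where the latter applies. We also do not decide whether symbols over $K$ itself could always suffice when $\mu_n\subset K$.

\section{Preliminary Results}

\subsection{The set-up}

Throughout, $B=A^\vee$, $N=B[n]$, $F=K(N,\mu_n)$ and $G=\Gal(F/K)$. We fix a basis $T_1,\dots,T_{2g}$ of $N$ and a primitive $n$th root of unity $\zeta$. For a field $k\supset K$, we write $G_k$ for its absolute Galois group and $\delta:B(k)\to H^1(k,N)$ for the Kummer map. Let $S$ consist of the infinite places of $K$, the places dividing $n$ and the places of bad reduction for $A$. For each place $v$ we fix an embedding $\bar K\subset\bar K_v$. It determines a place $\tilde v$ of $F$, with decomposition group $G_v\subset G$.

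If $\zeta\in k$ and $a\in k^*$, define $\chi_a\in H^1(k,\Z/n)$ by $\sigma(\sqrt[n]a)=\zeta^{\chi_a(\sigma)}\sqrt[n]a$. For a torsion free Galois module $M$, let $\beta:H^1(k,M/n)\to H^2(k,M)$ be the connecting map. We write Hilbert symbols additively. Thus, for a finite extension $k/K$ containing $\zeta$ and $a,b\in(k\otimes_KK_v)^*$, we put
$$(b,a)_w=\inv_w(b\cup\beta\chi_a)\in\tfrac1n\Z/\Z,\qquad (b,a)_{k,v}=\sum_{w\mid v}(b,a)_w,$$
where $w$ runs over the places of $k$ above $v$.

\subsection{Definition of the Cassels-Tate pairing}\label{sec:def}

We use the homogeneous space definition from \cite{PS}. Let $X$ be a torsor under $A$ representing $\epsilon\in\Sh(A)$, and let $\mathcal P=\bar K(X)^*/\bar K^*$ be its group of principal divisors. The exact sequence
$$0\to\mathcal P\to\mathrm{Div}^0(X_{\bar K})\to B(\bar K)\to0$$
gives maps $\Phi:H^1(k,N)\to H^1(k,B)\to H^2(k,\mathcal P)$. Let $\eta\in\Sel^n(B)$ and let $\mathcal A\in H^2(K,\bar K(X)^*)$ lift $\Phi(\eta)$. Over $K_v$, the class $\mathcal A$ comes from a constant class $c_v\in\Br(K_v)$. Almost all $c_v$ vanish, and
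$$\langle\epsilon,\eta\rangle_{CT}=\sum_v\inv_v(c_v).$$
One obtains $c_v$ by evaluating a cocycle for $\mathcal A$ at any point of $X(K_v)$ where the values of the cocycle are regular and nonzero.

\subsection{The cokernel of corestriction}

Let $\Sigma\supset S$ be a finite set of places and let $K_\Sigma$ be the maximal extension of $K$ unramified outside $\Sigma$. For a finite extension $k$ of $K$ in $K_\Sigma$, put $\mathcal G_k=\Gal(K_\Sigma/k)$ and $H^1_\Sigma(k,M)=H^1(\mathcal G_k,M)\subset H^1(k,M)$. Recall that $\Sel^n(B)\subset H^1_\Sigma(K,N)$.

Let $\bC(k)$ be the quotient of the id\`ele class group of $k$ by the local units at the places not above $\Sigma$, and let $\bC=\bigcup_k\bC(k)$. We use the following facts from \cite[Chapter I, Section 4]{Mil}. We have $\bC^{\mathcal G_k}=\bC(k)$. There are maps $\inv_k:H^2(\mathcal G_k,\bC)\to\Q/\Z$, compatible with corestriction, which on classes coming from id\`eles are given by the sum of the local invariants. Finally, if $M$ is a finite $\mathcal G_k$-module killed by $n$, then the pairing of finite groups
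\begin{equation}\label{eq:tate}
\Ext^1_{\mathcal G_k}(M,\bC)\times H^1_\Sigma(k,M)\to H^2(\mathcal G_k,\bC)\xrightarrow{\inv_k}\Q/\Z
\end{equation}
is perfect. This is Tate's duality theorem \cite[Theorem I.4.6(a)]{Mil}.

\begin{lemma}\label{lem:dual}
Let $l/k$ be a finite Galois extension in $K_\Sigma$ with group $H$, and let $M$ be a finite $H$-module killed by $n$. Then $\gamma\mapsto\inv_k(\gamma\cup-)$ is an isomorphism from $H^1(H,\Hom(M,\bC(l)[n]))$ onto the group of characters of $H^1_\Sigma(k,M)$ that vanish on $\cor_{l/k}H^1_\Sigma(l,M)$.
\end{lemma}

\begin{proof}
Under \eqref{eq:tate}, corestriction is dual to restriction. So the characters in question correspond to the extensions of $M$ by $\bC$ that have a $\mathcal G_l$-equivariant splitting $s$. These are classified by the class of the cocycle $\gamma_\sigma=\sigma s\sigma^{-1}-s$ of $H$, which takes values in $\Hom(M,\bC)^{\mathcal G_l}=\Hom(M,\bC(l)[n])$. If $\xi$ is a cocycle with values in $M$, then the coboundary of $s\circ\xi$ is $(\sigma,\tau)\mapsto\gamma_\sigma(\sigma\xi_\tau)$. Hence the connecting map of the extension is $\gamma\cup-$.
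\end{proof}

Let $\OO_{l,\Sigma}$ denote the ring of $\Sigma$-integers of $l$. When $\zeta\in l$, let $R_l=\prod_w\mu_n$, where $w$ runs over the places of $l$ above $\Sigma$. We regard $R_l$ as a group of id\`eles, with $\mu_n$ embedded diagonally.

\begin{lemma}\label{lem:torsion}
Suppose that $\zeta\in l\subset K_\Sigma$ and that $\OO_{l,\Sigma}$ is a principal ideal domain. Then $\bC(l)[n]=R_l/\mu_n$ and $H^1_\Sigma(l,\Z/n)=\{\chi_a:a\in\OO_{l,\Sigma}^*\}$.
\end{lemma}

\begin{proof}
By hypothesis $\bC(l)=(\prod_wl_w^*)/\OO_{l,\Sigma}^*$, the product being over the places above $\Sigma$. Suppose that $z\in\prod_wl_w^*$ and $z^n=a\in\OO^*_{l,\Sigma}$. The abelian extension $l(\sqrt[n]a)/l$ is unramified outside $\Sigma$ and split above $\Sigma$, so it is trivial by class field theory. Hence $z\in\OO_{l,\Sigma}^*R_l$. Since $\OO_{l,\Sigma}^*\cap R_l=\mu_n$, the first statement follows. The second is Kummer theory.
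\end{proof}

\section{Formula for the Cassels-Tate Pairing}

By a \emph{pair} $(E,x)$ we mean a finite extension $E/K$ and a point $x\in B(E)$. Given a pair, we always choose $y\in B(\bar K)$ with $ny=x$ and put $L=EF(y)$. This is a Galois extension of $E$. We first construct the functions that appear in the formula, as in \cite[Lemma 3.1]{Yan}.

\begin{lemma}\label{lem:functions}
Let $X$ represent $\epsilon\in\Sh(A)$. There are divisors $D_{T_i}$, $D_x$, $D_y$ on $X$, defined over $F$, $E$, $L$ respectively, whose classes are $T_i$, $x$, $y$. For any such divisors, there are $f_i\in F(X)^*$ and $f\in L(X)^*$ with
$$\dv f_i=nD_{T_i},\qquad\dv f=nD_y-D_x.$$
\end{lemma}

\begin{proof}
Let $k/K$ be finite. Since $X$ has points over all completions of $k$, the map $\Br(k)\to\Br(X_k)$ is injective. By the Hochschild-Serre spectral sequence, every $G_k$-invariant divisor class therefore contains a $k$-rational divisor. The functions exist by Hilbert's Theorem 90.
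\end{proof}

Next we describe the second arguments of the symbols. Define a $G_E$-module by
$$N_x=N\oplus(\Z/n)\be,\qquad\sigma\be=\be+(\sigma y-y),$$
and let $\iota:N\to N_x$ be the inclusion. This is the usual extension of $\Z/n$ by $N$ with class $\delta(x)$. The group $G_L$ acts trivially on it.

\begin{definition}
A \emph{decomposition} of $\eta\in H^1(K,N)$ relative to $(E,x)$ consists of elements $a_1,\dots,a_{2g}\in F^*$ and $\alpha\in L^*$ such that, for some $\xi\in H^1(E,N)$,
\begin{equation}\label{eq:dec}
\eta=\sum_{i=1}^{2g}\cor_{F/K}(\chi_{a_i}T_i)+\cor_{E/K}(\xi)\qquad\text{and}\qquad\iota(\xi)=\cor_{L/E}(\chi_\alpha\be).
\end{equation}
\end{definition}

Applying the map $N_x\to N_x/N=\Z/n$ to the second equation gives the norm condition
\begin{equation}\label{eq:norm}
\cor_{L/E}(\chi_\alpha)=0.
\end{equation}

To make sure that decompositions exist, we ask that $x$ be generic and that it imitate every local point at the places in $S$. Let $\Gamma=N\rtimes G$ and $\Gamma_v=N\rtimes G_v$. These groups act on $N$ and $\mu_n$ through $G$. A cocycle $\xi$ with values in $N$ defines a homomorphism $\rho_\xi:\sigma\mapsto(\xi_\sigma,\sigma|_F)$ to $\Gamma$. For $P\in B(K_v)$, choose a cocycle $\xi$ representing $\delta(P)$, and define the \emph{type} of $P$ to be the homomorphism
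$$\inv_v\circ\,\rho_\xi^*:H^2(\Gamma_v,\mu_n)\to H^2(K_v,\mu_n)\to\Q/\Z .$$
A different choice of $\xi$ conjugates $\rho_\xi$ by an element of $N$, so the type depends only on $P$ modulo $nB(K_v)$. Counting cochains shows that there are at most $m=n^{|\Gamma|^2}$ types at each place.

\begin{definition}\label{def:adm}
The pair $(E,x)$ is \emph{admissible} if
\begin{enumerate}[label=(\alph*)]
\item $[L:E]=|\Gamma|$, and
\item for each $v\in S$ and $P\in B(K_v)$, there is a $K$-embedding $i:E\to K_v$ such that $i(x)$ has the same type as $P$.
\end{enumerate}
A finite set $\Sigma$ of places of $K$ is \emph{large} for a pair $(E,x)$ if it contains $S$ and the places ramified in $E$, and both $\OO_{F,\Sigma}$ and $\OO_{L,\Sigma}$ are principal ideal domains. In that case $L\subset K_\Sigma$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$, let $B=A^\vee$ and let $n\ge2$.
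\begin{enumerate}[label=(\roman*)]
\item There is an admissible pair $(E,x)$ for which $[L:K]$ is bounded in terms of $n$ and $g$ only.
\item If $(E,x)$ is admissible and $\Sigma$ is large for it, then every $\eta\in\Sel^n(B)$ has a decomposition in which $a_1,\dots,a_{2g}$ and $\alpha$ are $\Sigma$-units.
\item Let $(a_1,\dots,a_{2g},\alpha)$ be a decomposition of $\eta\in\Sel^n(B)$ relative to any pair. Let $X$ represent $\epsilon\in\Sh(A)$, and let $f_i$ and $f$ be as in Lemma \ref{lem:functions}. Then
\begin{equation}\label{eq:main}
\langle\epsilon,\eta\rangle_{CT}=\sum_v\Big(\sum_{i=1}^{2g}(f_i(P_v),a_i)_{F,v}+(f(P_v),\alpha)_{L,v}\Big),
\end{equation}
where $v$ runs over the places of $K$, and $P_v\in X(K_v)$ is any point that is not a zero or pole of a conjugate of $f_1,\dots,f_{2g}$ or $f$.
\end{enumerate}
\end{theorem}

Part (i) is proved in Section \ref{sec:aux}.

\begin{proof}[Proof of (iii)]
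Define a $G_K$-homomorphism $j:N\to\mathcal P/n\mathcal P$ by sending the class of a divisor $D$ to $nD$. Suppose the cochain $(D_\sigma)$ of divisors lifts a cocycle with values in $N$. Then the image of this cocycle under $\Phi$ is represented by $dD$, and its image under $\beta\circ j$ by $\frac1nd(nD)$. Hence $\Phi=\beta\circ j$.

Extend $j$ to $N_x$ by $j(\be)=\dv f$. Since $D_x$ is defined over $E$, for $\sigma\in G_E$ we have
$$\sigma(\dv f)-\dv f=n(\sigma D_y-D_y),$$
and this represents $j(\sigma y-y)$. So the extended map is $G_E$-equivariant. Applying $\beta\circ j$ to \eqref{eq:dec} gives
$$\Phi(\eta)=\sum_i\cor_{F/K}(\dv f_i\cup\beta\chi_{a_i})+\cor_{L/K}(\dv f\cup\beta\chi_\alpha).$$
In Section \ref{sec:def} we may therefore take
$$\mathcal A=\sum_i\cor_{F/K}(f_i\cup\beta\chi_{a_i})+\cor_{L/K}(f\cup\beta\chi_\alpha).$$
Over $K_v$, a corestriction becomes the sum of the local corestrictions at the places above $v$. These commute with evaluation at $P_v$ and preserve invariants. Hence $\inv_v(c_v)$ is the term at $v$ in \eqref{eq:main}.
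\end{proof}

\begin{proof}[Proof of (ii)]
By Definition \ref{def:adm}(a), the injective homomorphism $\sigma\mapsto(\sigma y-y,\sigma|_F)$ identifies $\Gal(L/E)$ with $\Gamma$. In particular $G_E$ is transitive on $y+N$, so the conjugates of $\be$ generate the free $\Z/n$-module $N_x$. For $\chi\in H^1(L,\Z/n)$ and $\sigma\in\Gal(L/E)$ we have
\begin{equation}\label{eq:conj}
\cor_{L/E}(\chi\cdot\sigma\be)=\cor_{L/E}((\sigma^{-1}\chi)\cdot\be).
\end{equation}
By Lemma \ref{lem:torsion}, every element of $\cor_{L/E}H^1_\Sigma(L,N_x)$ is thus of the form $\cor_{L/E}(\chi_\alpha\be)$ with $\alpha$ a $\Sigma$-unit. Likewise, every element of $H^1_\Sigma(F,N)$ is $\sum\chi_{a_i}T_i$ for some $\Sigma$-units $a_i$. Put
$$U=\{\xi\in H^1_\Sigma(E,N):\iota(\xi)\in\cor_{L/E}H^1_\Sigma(L,N_x)\}.$$
Let $c$ be a character of $H^1_\Sigma(K,N)$ that vanishes on $\cor_{F/K}H^1_\Sigma(F,N)+\cor_{E/K}U$. It suffices to prove that $c(\eta)=0$.

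\medskip\noindent\emph{Step 1: a class on $\Gamma$ that computes $c$.} By Lemma \ref{lem:dual}, we have $c=\inv_K(\gamma\cup-)$ for some $\gamma\in H^1(G,\Hom(N,\bC(F)[n]))$. The projection $u:\Gamma\to N$ is a cocycle. Inflate $\gamma$ to $\Gamma$ and put
$$\kappa=\gamma\cup u\in H^2(\Gamma,\bC(F)[n]).$$
A cocycle representing $\eta$ gives $\rho_\eta:\mathcal G_K\to\Gamma$ with $\rho_\eta^*u=\eta$. Hence
\begin{equation}\label{eq:ceta}
c(\eta)=\inv_K(\rho_\eta^*\kappa).
\end{equation}

\medskip\noindent\emph{Step 2: $\kappa$ maps to zero in $H^2(\Gamma,\bC(L)[n])$.} Here $\Gamma$ acts on $\bC(L)$ as $\Gal(L/E)$. Let $\gamma_L$ be the image of $\gamma$ in $H^1(\Gamma,\Hom(N,\bC(L)[n]))$. By the projection formula, $\gamma_L$ corresponds under Lemma \ref{lem:dual} to the character $c\circ\cor_{E/K}$. This character vanishes on $U$, and $\iota$ induces an injection
$$H^1_\Sigma(E,N)/U\hookrightarrow H^1_\Sigma(E,N_x)/\cor_{L/E}H^1_\Sigma(L,N_x).$$
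So $c\circ\cor_{E/K}=c'\circ\iota$ for a character $c'$ of the group on the right. By Lemma \ref{lem:dual}, $c'$ corresponds to some $\gamma'\in H^1(\Gamma,\Hom(N_x,\bC(L)[n]))$, and the injectivity in that lemma gives $\gamma_L=\iota^*\gamma'$. Now $\iota\circ u$ is the coboundary of $\be$. Therefore $\gamma_L\cup u=\gamma'\cup\iota(u)=0$, as claimed.

\medskip\noindent\emph{Step 3: $c$ is a sum of local terms.} By Lemma \ref{lem:torsion}, the exact sequence of $\Gamma$-modules
$$0\to R_F\to R_L\to R_L/R_F\to0$$
maps onto the exact sequence
$$0\to\bC(F)[n]\to\bC(L)[n]\to R_L/R_F\to0.$$
By Step 2, $\kappa$ is the boundary in the second sequence of a class in $H^1(\Gamma,R_L/R_F)$. Let $\tilde\kappa\in H^2(\Gamma,R_F)$ be the boundary of the same class in the first sequence. Then $\tilde\kappa$ lifts $\kappa$ and maps to zero in $H^2(\Gamma,R_L)$. For $v\in\Sigma$, restrict $\tilde\kappa$ to $\Gamma_v$ and project to the factor of $R_F$ at $\tilde v$. This gives $\kappa_v\in H^2(\Gamma_v,\mu_n)$. Writing $\rho_{\eta,v}:G_{K_v}\to\Gamma_v$ for the restriction of $\rho_\eta$, we obtain from \eqref{eq:ceta} that
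\begin{equation}\label{eq:local}
c(\eta)=\sum_{v\in\Sigma}\inv_v(\rho_{\eta,v}^*\kappa_v).
\end{equation}

\medskip\noindent\emph{Step 4: every local term vanishes.} If $v\notin S$, then $\rho_{\eta,v}$ is unramified, and the term vanishes because $H^2(\hat\Z,\mu_n)=0$. Let $v\in S$. Since $\eta$ is a Selmer element, $\eta_v=\delta(P)$ for some $P\in B(K_v)$. The term at $v$ is the type of $P$ evaluated on $\kappa_v$. Choose $i:E\to K_v$ as in Definition \ref{def:adm}(b). By (a), the fields $E$ and $F$ are linearly disjoint over $K$. So $i$ extends to $i:L\to\bar K_v$ agreeing on $F$ with our fixed embedding. This defines a place $w$ of $L$ above $\tilde v$. It also defines a homomorphism $\rho$ from $G_{K_v}$ to the stabiliser $\Gamma_w\subset\Gamma_v$ of $w$, by $\sigma\circ i=i\circ\rho(\sigma)$. Explicitly,
$$\rho(\sigma)=(\sigma(i(y))-i(y),\ \sigma|_F),$$
so $\inv_v\circ\rho^*$ is the type of $i(x)$, which is the type of $P$. The projection $R_F\to\mu_n$ at $\tilde v$ is the restriction of the $\Gamma_w$-equivariant projection $R_L\to\mu_n$ at $w$. As $\tilde\kappa$ vanishes in $H^2(\Gamma,R_L)$, the restriction of $\kappa_v$ to $\Gamma_w$ is zero. Hence $\rho^*\kappa_v=0$, and \eqref{eq:local} gives $c(\eta)=0$.
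\end{proof}

\begin{remark}\label{rem:yan}
If $F=K$, then $\eta=\sum\chi_{a_i}T_i$, and in (iii) we may take $(E,x)=(K,0)$ and $\alpha=1$. For a genus two Jacobian and $n=2$ this is \cite[Theorem 3.3]{Yan}. In the notation used there, the basis is $P,Q,R,S$ and $(a_1,a_2,a_3,a_4)=(b,a,d,c)$.
\end{remark}

\section{Explicit Computation}

\subsection{Constructing the auxiliary point}\label{sec:aux}

We use Hilbert's irreducibility theorem with weak approximation \cite{Eke}, in the following form. Let $Z\to\Aff^r$ be a dominant, generically finite morphism from an integral $K$-variety. Then the points $s\in\Aff^r(K)$ over which it is finite \'etale with connected fibre are dense in $\prod_{v\in S}\Aff^r(K_v)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Zarhin's trick \cite{Zar}, the abelian variety $B'=(B\times A)^4$, of dimension $h=8g$, has a principal polarization over $K$. Four times this polarization comes from a very ample line bundle defined over $K$, which embeds $B'$ in a projective space with degree $4^hh!$. Let $q:B'\to B$ be the first projection. For each $v\in S$, choose at most $m$ distinct points $Q_{v,j}\in B'(K_v)$ whose images under $q$ represent all the types.

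Let $\Aff$ be the affine space of $h$-tuples of forms of degree $2m-1$ on the projective space, and let
$$Z=\{(s,Q)\in\Aff\times B':s(Q)=0\}.$$
This is a vector bundle over $B'$, and $\dim Z=\dim\Aff$. The values and first derivatives of a form of degree $2m-1$ can be prescribed at any $m$ distinct points. So there is $s_v\in\Aff(K_v)$ whose entries give local parameters on $B'$ at every $Q_{v,j}$. Then $Z\to\Aff$ is \'etale at each $(s_v,Q_{v,j})$. In particular it is dominant and generically finite, and by B\'ezout's theorem its degree is $d=(2m-1)^h4^hh!$.

Let $Z'$ be the pull back of $[n]:B\to B$ along $Z\to B'\to B$. It is a vector bundle over a variety isomorphic to $B'$, so it is geometrically integral. Hence $Z'\times_KF$ is an integral $K$-variety, of degree $|\Gamma|$ over $Z$. Choose $s\in\Aff(K)$, close to $s_v$ for all $v\in S$, over which $Z'\times_KF\to\Aff$ is finite \'etale with connected fibre. The fibre of $Z$ over $s$ is then a closed point. Let $E$ be its residue field and $x\in B(E)$ its image. Connectedness gives condition (a). By the inverse function theorem, the fibre has a $K_v$-point close to each $Q_{v,j}$. Since $nB(K_v)$ is open in $B(K_v)$, this gives condition (b). Finally $[L:K]=d|\Gamma|$, and $|\Gamma|\le n^{4g^2+2g+1}$.
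\end{proof}

\begin{remark}
The bound is crude. For a single $\eta$, Step 4 uses condition (b) for only one point $P$ at each $v\in S$, and $P$ may be varied in an open set. We may then replace $Z\to\Aff$ by any dominant rational map $B\dashrightarrow\Aff^g$. For a genus two Jacobian, the sum and product of the $x$-coordinates of a pair of points give $[E:K]=4$.
\end{remark}

\subsection{Computing the arguments of the symbols}

Let $(E,x)$ be admissible and let $\Sigma$ be large. By Lemma \ref{lem:torsion}, all the classes in $H^1_\Sigma(K,N)$, $H^1_\Sigma(E,N)$ and $H^1_\Sigma(E,N_x)$ split over the field obtained from $L$ by adjoining the $n$th roots of its $\Sigma$-units. So \eqref{eq:dec} is a finite system of linear equations over $\Z/n$ between cocycles of finite groups. By Theorem \ref{thm:main} it is soluble, and every solution gives the pairing. The system does not involve $\epsilon$.

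The functions $f_i$ and $f$ do not involve $\eta$. The proof of Lemma \ref{lem:functions} shows that they can be chosen over $K(T_i,\zeta)$ and $E(y,\zeta)$ respectively. By the projection formula, the symbols in \eqref{eq:main} can then be taken over these smaller fields, with $a_i$ and $\alpha$ replaced by their norms.

\section{Reduction to a Single Symbol}

The formula of Fisher and Yan \cite{FY} has one symbol, subject to the existence of a rational point on a Kummer surface. In this section, we show that over an extension field one symbol always suffices. We do not bound the degree of this field.

\begin{theorem}\label{thm:one}
For all $A$ and $n$, there is a pair $(E,x)$ relative to which every $\eta\in\Sel^n(B)$ has a decomposition of the form $(1,\dots,1,\alpha)$. Hence, for all $\epsilon\in\Sh(A)$,
$$\langle\epsilon,\eta\rangle_{CT}=\sum_v(f(P_v),\alpha)_{L,v},\qquad\dv f=nD_y-D_x.$$
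\end{theorem}

We will regard a decomposition as a zero-cycle and move it to a closed point. The moving argument is of a standard kind. Let $M$ be a finite $G_K$-module killed by $n$, let $V$ be a $K$-variety and let $\theta\in H^1_{\text{\'et}}(V,M)$. For a closed point $p$ put $\theta[p]=\cor_{K(p)/K}\theta(p)\in H^1(K,M)$, and extend this linearly to zero-cycles.

\begin{lemma}\label{lem:move}
Let $V$ be smooth and quasi-projective of positive dimension, and let $V'\to V$ be a finite \'etale cover, with $V$ and $V'$ geometrically integral. For every effective zero-cycle $z$ on $V$, there is a closed point $p$ with $\theta[p]=\theta[z]$ whose fibre in $V'$ is connected.
\end{lemma}

\begin{proof}
Cut $V$ by general hypersurfaces of large degree through the support of $z$. By the Bertini theorems for smoothness \cite{AK} and irreducibility \cite[Th\'eor\`eme 6.3]{Jou}, we obtain a smooth curve $C\subset V$ containing this support, whose preimage $C'\subset V'$ is geometrically integral. We may shrink $C$ so that it is affine. Let $\bar C$ be its smooth completion and let $\mathfrak m=\bar C\setminus C$, with its reduced structure. Adding to $z$ a multiple of $n$ times a closed point of $C$ does not change $\theta[z]$. So we may assume that the linear system $|z-\mathfrak m|$ has no base points.

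Let $\Aff$ be the affine space $1+H^0(\bar C,\OO(z-\mathfrak m))$. The effective divisors $z+\dv\phi$, for $\phi\in\Aff$, are supported on $C$. They form a subscheme $I\subset\Aff\times C$ that is finite and flat over $\Aff$. The trace of $\theta|_I$ along $I\to\Aff$ \cite[Expos\'e XVII, 6.2.3]{SGA} is a class in $H^1_{\text{\'et}}(\Aff,M)$ whose value at $\phi\in\Aff(K)$ is $\theta[z+\dv\phi]$. Since $H^1_{\text{\'et}}(\Aff,M)=H^1(K,M)$, this value is constant, and so equals $\theta[z]$.

As there are no base points, $I\to C$ is a bundle of affine spaces. Hence $I\times_CC'$ is integral. By Hilbert's irreducibility theorem, its fibre over some $\phi\in\Aff(K)$ is the spectrum of a field. Then $p=z+\dv\phi$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
For any pair, put
$$U(E,x)=\{\xi\in H^1(E,N):\iota(\xi)\in\cor_{L/E}H^1(L,N_x)\}.$$
In particular $U(K,0)=\cor_{F/K}H^1(F,N)$. We first parametrise these groups.

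Let $Y=B\times_KF$, which we view as a finite \'etale cover of $B$ through $[n]$, and let $\mathcal T=\mathrm{Res}_{Y/B}\mathbb G_m$. Using $\zeta$, identify $\mathcal T[n]$ with the sheaf $\Lambda$ of free $\Z/n$-modules on the fibres of $Y\to B$. Let $\Lambda^0\subset\Lambda$ consist of the elements whose coefficients sum to zero. The geometric points of $Y$ above $x$ are the $(y',\varphi)$ with $ny'=x$ and $\varphi:F\to\bar K$ a $K$-embedding. Sending $(y',\varphi)$ to $\be+(y'-y)$ defines a $G_E$-equivariant surjection $\Lambda_x\to N_x$, under which the preimage of $N$ is $\Lambda^0_x$. On $\Lambda_x^0$ this map does not depend on $y$, and the same formula defines a map of sheaves $\Lambda^0\to N$ on $B$.

The group $\Gal(L/E)$ permutes the points $(y',\varphi)$ freely. Hence $H^1(E,\Lambda_x)=\cor_{L/E}H^1(L,\Lambda_x)$. As $\Lambda_x\to N_x$ splits over $L$, the image of this group in $H^1(E,N_x)$ is $\cor_{L/E}H^1(L,N_x)$. The exact sequence
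$$0\to\Lambda^0_x\to\Lambda_x\oplus N\to N_x\to0$$
now shows that $U(E,x)$ is the image of $H^1(E,\Lambda^0_x)\to H^1(E,N)$.

Let $V_1$ be the torus $\mathcal T/\Lambda^0$ over $B$. Pushing out the $\Lambda^0$-torsor $\mathcal T\to V_1$ gives a class $\theta_1\in H^1_{\text{\'et}}(V_1,N)$. By Hilbert's Theorem 90 we have $H^1(E,\mathcal T_x)=0$. Therefore $U(E,x)$ is exactly the set of values of $\theta_1$ at the $E$-points of $V_1$ above $x$.

Let $\eta_1,\dots,\eta_r$ be the elements of $\Sel^n(B)$. Let $V$ be the $r$-fold fibre power of $V_1$ over $B$, and let $\theta\in H^1_{\text{\'et}}(V,N^r)$ be the class given by $\theta_1$ on each factor. By Theorem \ref{thm:main}(i) and (ii), there is a pair $(E_0,x_0)$ with
$$\Sel^n(B)\subset U(K,0)+\cor_{E_0/K}U(E_0,x_0).$$
So a $K$-point of $V$ above $0$ and an $E_0$-point above $x_0$ together give an effective zero-cycle $z$ with $\theta[z]=(\eta_1,\dots,\eta_r)$. Let $V'$ be the pull back of $V$ by $[n]:B\to B$. Both $V$ and $V'$ are tori over $B$, so they satisfy the hypotheses of Lemma \ref{lem:move}. Let $p$ be the resulting closed point, $E$ its residue field and $x\in B(E)$ its image. Then every $\eta_j$ lies in $\cor_{E/K}U(E,x)$. Since the fibre of $V'$ over $p$ is connected, $G_E$ is transitive on $y+N$. By \eqref{eq:conj}, every element of $\cor_{L/E}H^1(L,N_x)$ is then of the form $\cor_{L/E}(\chi_\alpha\be)$. This gives the decompositions, and the formula follows from Theorem \ref{thm:main}(iii).
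\end{proof}

\section{Bounding the Set of Primes}

\begin{proposition}\label{prop:primes}
In Theorem \ref{thm:main}(iii), suppose that $\Sigma$ is large for the pair and that the $a_i$ and $\alpha$ are $\Sigma$-units. Then $f_i$ and $f$ can be scaled by constants so that, for every $v\notin\Sigma$, the term at $v$ in \eqref{eq:main} is zero.
\end{proposition}

\begin{proof}
Let $v\notin\Sigma$. A point of $X(K_v)$ identifies $X_{K_v}$ with $A_{K_v}$, and so gives a smooth proper model $\mathcal X_v$ over $\OO_v$. This model does not depend on the point, because translations extend to it. For almost all $v$ it is obtained by spreading out the torsor $X$. Hence a nonzero function has order zero along the special fibre at almost all places. Since $\OO_{F,\Sigma}$ and $\OO_{L,\Sigma}$ are principal, we can scale $f_i$ and $f$ so that this holds at all places not above $\Sigma$. Their divisors on the models are then the closures of their divisors on $X$.

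The term at $v$ does not depend on $P_v$, so we may assume that $P_v$ avoids all conjugates of $D_{T_i}$, $D_x$ and $D_y$. Extend it to a section of $\mathcal X_v$. If $w\mid v$ and $a$ is a unit at $w$, then $(b,a)_w$ depends on $b$ only through $\ord_w(b)$ modulo $n$. Now $\ord_wf_i(P_v)$ is $n$ times an intersection number, so the first $2g$ symbols vanish.

Fix a place $w_0$ of $E$ above $v$, with uniformizer $\pi$. Let $t$ be the intersection number over $\OO_{w_0}$ of $P_v$ with the closure of $D_x$. Since $L/E$ is unramified at $w_0$, we have $\ord_wf(P_v)\equiv-t\pmod n$ for every place $w$ of $L$ above $w_0$. Hence
$$\sum_{w\mid w_0}(f(P_v),\alpha)_w=\sum_{w\mid w_0}(\pi^{-t},\alpha)_w=\inv_{w_0}\big(\pi^{-t}\cup\beta\cor_{L/E}(\chi_\alpha)\big),$$
which is zero by \eqref{eq:norm}.
\end{proof}

\begin{remark}
In the situation of Remark \ref{rem:yan} with $K=\Q$, we may take $\Sigma=S$. The set of places used in \cite[Section 6]{Yan} contains, in addition, all the primes below $500$.
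\end{remark}

\section{Worked Example}

We now show that the last symbol in \eqref{eq:main} cannot be omitted, even for $n=2$ and a genus two Jacobian. Put $q_1=t^2+3$, $q_2=t^2-3$ and $q_3=t^2+1$. Let $J$ be the Jacobian of
$$\mathcal C:u^2=23\,q_1(t)q_2(t)q_3(t)$$
over $\Q$. We identify $J$ with its dual and write $e_2$ for the Weil pairing.

\begin{theorem}\label{thm:example}
There are $\epsilon,\eta\in\Sel^2(J)$ with $\langle\epsilon,\eta\rangle_{CT}=\frac12$ such that the torsor $X$ of $\epsilon$ has the following property. Let $k_1,\dots,k_r$ be any number fields, let $b_i\in k_i^*$, and let $h_i\in k_i(X)^*$ satisfy $\dv h_i=2D_i$. If
\begin{equation}\label{eq:naive}
\sum_v\sum_{i=1}^r(h_i(P_v),b_i)_{k_i,v}
\end{equation}
does not depend on the choice of the local points $P_v$, then it is zero.
\end{theorem}

Here $F=\Q(\sqrt3,\sqrt{-1})=\Q(\mu_{12})$. Let $W_j\in J[2](\Q)$ correspond to the two roots of $q_j$. Then $W=\{0,W_1,W_2,W_3\}$ is its own orthogonal complement for $e_2$. A point of $J[2]\setminus W$ corresponds to roots of two different $q_j$, so its field of definition is $F$. Pairing with $W_1,W_2,W_3$ defines
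$$\nu:H^1(\Q,J[2])\to(\Q^*/\Q^{*2})^3.$$

The map $(t,u)\mapsto(23t^2,23u)$ sends $\mathcal C$ to the elliptic curve
$$\mathcal E:s^2=(z+69)(z-69)(z+23).$$
Let $\psi:\mathcal E\to J$ be the pull back map. It sends $(-69,0)$, $(69,0)$, $(-23,0)$ to $W_1$, $W_2$, $W_3$. As usual, we write elements of $H^1(\Q,\mathcal E[2])$ as triples by pairing with these three points, so that $\delta(z,s)=(z+69,z-69,z+23)$. In these coordinates, $\nu$ is the map induced by the dual of $\psi$. The functoriality of the Cassels-Tate pairing gives
\begin{equation}\label{eq:funct}
\langle\psi(\epsilon_0),\eta\rangle_{CT}=\langle\epsilon_0,\nu(\eta)\rangle_{CT}\qquad\text{for }\epsilon_0\in\Sel^2(\mathcal E),\ \eta\in\Sel^2(J).
\end{equation}

\begin{lemma}\label{lem:eta}
There is $\eta\in\Sel^2(J)$ with $\nu(\eta)=(3,6,2)$.
\end{lemma}

\begin{proof}
The quadratic twist $u^2=-q_1q_2q_3$ of $\mathcal C$ by $-23$ has good reduction outside $2$ and $3$, and contains the points $(0,3)$ and $(1,4)$. Its Jacobian has the same two torsion module as $J$. Let $\eta\in H^1(\Q,J[2])$ be the Kummer class of the difference of these two points. By \cite[Theorem 2.3]{Sch}, the coordinates of $\nu(\eta)$ are the classes of $q_j(1)/q_j(0)$, namely $3$, $6$ and $2$.

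The class $\eta$ is unramified at all primes $p\ge5$, so it satisfies the Selmer condition for $J$ at all $p\ne2,3,23$. It also does so at $2$ and $3$, where $-23$ is a square. At $23$ and $\infty$, the decomposition group in $\Gal(F/\Q)$ is generated by complex conjugation $\sigma$. Its fixed space in $J[2]$ is $W$, so $(\sigma-1)J[2]=W$ by counting dimensions. Hence $H^1(\mathbb R,J[2])=0$. Moreover, the unramified classes at $23$ form the group $J[2]/W$, on which the local version of $\nu$ is injective. Since $2$ and $3$ are squares modulo $23$, the class $\eta$ is trivial at $23$.
\end{proof}

\begin{lemma}\label{lem:norms}
If $\eta'\in\Sel^2(J)$ is a sum of classes $\cor_{k/\Q}(\chi_bT)$, with $k$ a number field, $b\in k^*$ and $T\in J[2](k)$, then $\nu(\eta')=(1,1,1)$.
\end{lemma}

\begin{proof}
The $j$th coordinate of $\nu(\cor_{k/\Q}(\chi_bT))$ is $1$ if $e_2(T,W_j)=1$, and is $N_{k/\Q}(b)$ otherwise. In the second case $T\notin W$, so $k\supset F$. Thus each coordinate of $\nu(\eta')$ is represented by a norm from $F$. Such a norm is positive. It has even valuation at $2$, $3$ and $23$, because the primes of $F$ above these have residue degree $2$. It has even valuation at all other primes, because $\eta'$ is unramified there. So it is a square.
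\end{proof}

\begin{lemma}\label{lem:eps}
The class $\epsilon_0=(2,2,1)$ lies in $\Sel^2(\mathcal E)$, and $\langle\epsilon_0,(3,6,2)\rangle_{CT}=\frac12$.
\end{lemma}

\begin{proof}
Setting $(z+69,z-69,z+23)=(2a^2,2b^2,c^2)/d^2$ gives the $2$-covering
$$a^2-b^2=69d^2,\qquad2a^2-c^2=46d^2$$
in $\pp^3$. It has good reduction, and hence local points, at all $p\ne2,3,23$. It has the point $(1:-1:\sqrt2:0)$ over $\mathbb R$ and $\Q_{23}$. Over $\Q_2$ and $\Q_3$ it has the point $(\omega:2\omega:2\omega:1)$, where $\omega^2=-23$. So $\epsilon_0\in\Sel^2(\mathcal E)$.

Let $T=(-69,0)$. Then $\delta(T)=(3,-138,-46)$, so we may replace $(3,6,2)$ by $(1,-23,-23)=\chi_{-23}T$. Following \cite{Cas98}, take the tangent to the second conic at $(a:c:d)=(5:2:1)$ and to the first at $(a:b:d)=(1:1:0)$, and put
$$h=\frac{5a-c-23d}{a-b}.$$
Then $\dv h=2D$, where $D$ is an orbit of the involution $b\mapsto-b$ minus an orbit of the involution $c\mapsto-c$. The product of these involutions is translation by $T$, so $D$ has class $T$. By Theorem \ref{thm:main}(iii), the pairing is $\sum_v(h(P_v),-23)_v$.

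At $p\ne2,3,23$, the function $h$ reduces to a nonzero function on the smooth reduction, so the term vanishes as in Proposition \ref{prop:primes}. At $2$ and $3$ it vanishes because $-23$ is a square. At the point $(1:-1:\sqrt2:0)$ we have $h=(5-\sqrt2)/2$. This is positive in $\mathbb R$, so the real place contributes $0$. In $\Q_{23}$ choose $\sqrt2\equiv-5\pmod{23}$. Then $h\equiv5$, which is not a square modulo $23$, so this place contributes $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take $\eta$ from Lemma \ref{lem:eta} and put $\epsilon=\psi(\epsilon_0)$. By \eqref{eq:funct} and Lemma \ref{lem:eps}, $\langle\epsilon,\eta\rangle_{CT}=\frac12$.

Suppose that \eqref{eq:naive} does not depend on the local points. The N\'eron-Severi group of $J$ is torsion free, so the class of $D_i$ is a point $T_i'\in J[2](k_i)$. Put $\eta'=\sum_i\cor_{k_i/\Q}(\chi_{b_i}T_i')$. Let $Q\in J(\Q_v)$, and choose $P_v$ so that $P_v$ and $P_v+Q$ avoid all the zeros and poles. Over each completion of $k_i$ above $v$, the function $Q'\mapsto h_i(P_v+2Q')/h_i(P_v)$ on $J$ is the square of a function $\phi$. By the definition of the Weil pairing, translation by $T\in J[2]$ multiplies $\phi$ by $e_2(T,T_i')$. Taking $2Q'=Q$ shows that the square class of $h_i(P_v+Q)/h_i(P_v)$ is $e_2(\delta(Q),T_i')$.

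By the projection formula, replacing $P_v$ by $P_v+Q$ therefore changes \eqref{eq:naive} by $\inv_v(\delta(Q)\cup\eta')$. So $\eta'$ is orthogonal to $\delta(J(\Q_v))$ for every $v$. By Tate local duality \cite[Chapter I, Section 3]{Mil} this subgroup is its own orthogonal complement, and hence $\eta'\in\Sel^2(J)$.

The identity $\Phi=\beta\circ j$ from the proof of Theorem \ref{thm:main}(iii) shows that $\sum_i\cor_{k_i/\Q}(h_i\cup\beta\chi_{b_i})$ lifts $\Phi(\eta')$. Thus \eqref{eq:naive} equals $\langle\epsilon,\eta'\rangle_{CT}$, which is zero by \eqref{eq:funct} and Lemma \ref{lem:norms}.
\end{proof}

\begin{thebibliography}{SGA4}

\bibitem[AK79]{AK} A. Altman and S. Kleiman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra \textbf{7} (1979), 775--790.

\bibitem[Cas62]{Cas62} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1, IV. Proof of the Hauptvermutung}, J. reine angew. Math. \textbf{211} (1962), 95--112.

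\bibitem[Cas98]{Cas98} J. W. S. Cassels, \emph{Second descents for elliptic curves}, J. reine angew. Math. \textbf{494} (1998), 101--127.

\bibitem[CV15]{CV} B. Creutz and B. Viray, \emph{Two torsion in the Brauer group of a hyperelliptic curve}, Manuscripta Math. \textbf{147} (2015), 139--167.

\bibitem[Eke90]{Eke} T. Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Progr. Math. 91, Birkh\"auser, 1990, 241--249.

\bibitem[FN14]{FN} T. Fisher and R. Newton, \emph{Computing the Cassels-Tate pairing on the 3-Selmer group of an elliptic curve}, Int. J. Number Theory \textbf{10} (2014), 1881--1907.

\bibitem[FSS10]{FSS} T. Fisher, E. F. Schaefer and M. Stoll, \emph{The yoga of the Cassels-Tate pairing}, LMS J. Comput. Math. \textbf{13} (2010), 451--460.

\bibitem[FY23]{FY} T. Fisher and J. Yan, \emph{Computing the Cassels-Tate pairing on the 2-Selmer group of a genus 2 Jacobian}, arXiv:2306.06011.

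\bibitem[Jou83]{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[Mil06]{Mil} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem[PS99]{PS} B. Poonen and M. Stoll, \emph{The Cassels-Tate pairing on polarized abelian varieties}, Ann. of Math. \textbf{150} (1999), 1109--1149.

\bibitem[Sch98]{Sch} E. F. Schaefer, \emph{Computing a Selmer group of a Jacobian using functions on the curve}, Math. Ann. \textbf{310} (1998), 447--471.

\bibitem[SGA4]{SGA} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Shu24]{Shu} H. Shukla, \emph{On computation of the Cassels-Tate pairing}, PhD thesis, Universit\"at Bayreuth, 2024.

\bibitem[SS23]{SS} H. Shukla and M. Stoll, \emph{The Cassels-Tate pairing on 2-Selmer groups of elliptic curves}, arXiv:2302.01640.

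\bibitem[SD13]{SD} H. P. F. Swinnerton-Dyer, \emph{$2^n$-descent on elliptic curves for all $n$}, J. London Math. Soc. \textbf{87} (2013), 707--723.

\bibitem[Tat63]{Tate} J. Tate, \emph{Duality theorems in Galois cohomology over number fields}, Proc. Internat. Congr. Mathematicians (Stockholm, 1962), Inst. Mittag-Leffler, 1963, 288--295.

\bibitem[Yan21]{Yan} J. Yan, \emph{Computing the Cassels-Tate pairing for genus two Jacobians with rational two torsion points}, arXiv:2109.08258.

\bibitem[Zar85]{Zar} Yu. G. Zarhin, \emph{A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. \textbf{79} (1985), 309--321.

\end{thebibliography}

\end{document}
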